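\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title[Global hypoellipticity on the torus: a short proof]{Global hypoellipticity of $D_t+(a+ib)(t)P(D_x)$ \\ on the torus: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35B10, 35H10, 35S05}

\begin{abstract}
We give a short and self-contained proof of the theorem of de \'Avila Silva, Gonzalez, Kirilov and de Medeira which decides the global hypoellipticity of $L=D_t+(a+ib)(t)P(D_x)$ on $\T^1\times\T^N$ when the real or the imaginary part of the symbol of $P(D_x)$ grows at most logarithmically. We attach one number to each frequency and show that $L$ is globally hypoelliptic exactly when these numbers have a polynomial lower bound. Each of them is the product of a small divisor and a factor which measures the change of sign, and the theorem is read off from this product. No reduction to normal form and no asymptotic evaluation of integrals is needed. The results on super-logarithmic growth, order of vanishing and homogeneous symbols follow in a few lines each.
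\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This article concerns the regularity of periodic solutions for the operator
\begin{equation}\label{L}
L=D_t+(a+ib)(t)P(D_x),\quad (t,x)\in\T^1\times\T^N.
\end{equation}
Here $\T^1=\R/2\pi\Z$, $D_t=-i\partial_t$, the functions $a,b$ are smooth and real, and $P(D_x)$ multiplies the $\xi$-th Fourier coefficient in $x$ by
\[
p(\xi)=\alpha(\xi)+i\beta(\xi),\quad \xi\in\Z^N.
\]
We only assume that $|p(\xi)|\leqslant C(1+|\xi|)^m$ for some $C$ and $m$, which is true for every toroidal symbol in $S^m(\Z^N)$. One calls $L$ \emph{globally hypoelliptic} when every $u\in\mathcal{D}'(\T^1\times\T^N)$ with $Lu$ smooth is itself smooth. Replacing $a$ and $b$ by their mean values $a_0$ and $b_0$ gives the constant coefficient operator
\[
L_0=D_t+(a_0+ib_0)P(D_x).
\]

For $P(D_x)=D_x$ on $\T^1$, S. Greenfield and N. Wallach \cite{GW} showed that the global hypoellipticity of $L_0$ is a Diophantine property, and J. Hounie \cite{H} showed that for $L$ one must add the requirement that $b$ does not change sign. The role of logarithmic growth was studied by F. de \'Avila Silva, T. Gramchev and A. Kirilov \cite{AGK} for operators on closed manifolds. A recent survey of the subject is contained in the introduction of \cite{CKW}.

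The operators \eqref{L} were treated by F. de \'Avila Silva, R. Gonzalez, A. Kirilov and C. de Medeira in \cite{AGKM}. They proved that $L_0$ is globally hypoelliptic whenever $L$ is, and that the converse holds if $\alpha$ and $\beta$ are both $O(\log|\xi|)$. If only $\alpha$ is $O(\log|\xi|)$, the extra condition needed is that $a$ does not change sign, and if only $\beta$ is, the same is required of $b$. This characterization, \cite[Theorem 4.2]{AGKM}, is the result we prove again, under the same hypotheses (Theorem \ref{main}).

The original proof constructs singular solutions three times: for exact resonances, for small divisors, and for a change of sign, the last one by Laplace's method. It also conjugates $L$ to a normal form on $C^\infty$ and on $\mathcal{D}'$, chooses between two solution formulas according to a sign, and relies on the Greenfield--Wallach criterion and on a variant of a lemma of \cite{BDG}. The later treatment of systems by de Medeira and de \'Avila Silva \cite{MA} again separates resonances from small divisors, and logarithmic from super-logarithmic growth.

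In Section \ref{secvar} we replace these steps by one estimate and one construction. Both involve the same number $\delta(\xi)$, the reciprocal of the supremum of the periodic Green function at frequency $\xi$. The singular solution is written down explicitly. We take a solution of the homogeneous equation, which fails to be periodic by a jump of size $\delta(\xi)$, and remove the jump on an interval so short that the solution changes there by a bounded factor. The identity $\delta=\delta_0e^{-\omega}$ then separates the contribution of $L_0$ from that of the change of sign, for an arbitrary symbol (Theorem \ref{general}).

Section \ref{seclog} deduces the main theorem from a single inequality. The proof is complete at that point, and it uses nothing beyond the description of smooth functions by their Fourier coefficients. Sections \ref{secsuper} and \ref{sechom} are not needed for it; they show how further theorems of \cite{AGKM} follow. We do not revisit the results of that paper on Liouville numbers or on sums of homogeneous operators.

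Several ingredients come from earlier work. The solution formula is classical. Maximizing the integral of the imaginary part over arcs, and cutting off near the initial point of an extremal arc, are ideas used in \cite{AGKM}, where a cutoff depending on the frequency also occurs, in the second example of Subsection 5.1. Moreover, R. Gonzalez \cite{G} has characterized the global \emph{solvability} of $D_t+c(t,D_x)$ by Diophantine conditions and a notion of super-logarithmic oscillation of $\Im c$. We quote that work from memory and have not compared its conditions with ours, so we claim no priority for the statement of Theorem \ref{general}. Our contribution is the proof.

\section{The variable coefficient operators}\label{secvar}

We write $\M(t,\xi)=(a+ib)(t)p(\xi)$ and $\M_0(\xi)=(a_0+ib_0)p(\xi)$, and we fix $\nu>\max\{m,0\}$. For large $|\xi|$ we then have
\begin{equation}\label{bounds}
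\|\M(\cdot,\xi)\|_\infty\leqslant|\xi|^\nu\quad\text{and}\quad\|\partial_t^k\M(\cdot,\xi)\|_\infty\leqslant C_k|\xi|^\nu,\quad k\in\mathbb{N}.
\end{equation}
On the $\xi$-th partial Fourier coefficient, $iL$ acts as $L_\xi=\partial_t+i\M(t,\xi)$.

A family of numbers \emph{decays rapidly} if it is $O(|\xi|^{-n})$ for every $n$. Given compact intervals $I_\xi$, with $\xi$ ranging over an infinite subset of $\Z^N$, we call a family $v_\xi\in C^\infty(I_\xi)$ \emph{negligible} if $\sup_{I_\xi}|v_\xi^{(k)}|$ decays rapidly for every $k\geqslant0$. Thus a distribution $u$ is smooth if and only if its coefficients $\widehat{u}(\cdot,\xi)$ are smooth and form a negligible family on $[0,2\pi]$.

\begin{lemma}\label{boot}
If $\sup_{I_\xi}|v_\xi|$ decays rapidly and $L_\xi v_\xi$ is negligible, then $v_\xi$ is negligible.
\end{lemma}

\begin{proof}
Differentiate $v_\xi'=L_\xi v_\xi-i\M v_\xi$ repeatedly, and use \eqref{bounds} and induction on the order of the derivative.
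\end{proof}

The solutions of $L_\xi w=0$ on $\R$ are the multiples of $\exp(-i\int_0^t\M(r,\xi)\,dr)$. Every nonzero solution satisfies
\begin{equation}\label{w}
w(t+2\pi)=\mu\,w(t)\quad\text{and}\quad\left|\frac{w(t)}{w(s)}\right|=\exp\int_s^t\Im\M(r,\xi)\,dr,
\end{equation}
where $\mu=\mu(\xi)=e^{-2\pi i\M_0(\xi)}$. We define
\begin{equation}\label{delta}
\delta(\xi)=|1-\mu|\min_{s\leqslant t\leqslant s+2\pi}\left|\frac{w(s)}{w(t)}\right|.
\end{equation}
The minimum is taken over both $s$ and $t$, and it is attained by periodicity.

\begin{theorem}\label{crit}
The operator $L$ is globally hypoelliptic if and only if there is $M>0$ such that $\delta(\xi)\geqslant|\xi|^{-M}$ for all large $|\xi|$.
\end{theorem}

The two implications are proved in the next two subsections.

\subsection{The condition is necessary}

If there is no such $M$, then $\delta(\xi)$ decays rapidly along some infinite set $\Xi\subset\Z^N\setminus\{0\}$, on which we may assume that \eqref{bounds} holds. Fix $\phi\in C^\infty(\R)$ with $\phi=1$ on $(-\infty,1/2]$ and $\phi=0$ on $[1,\infty)$.

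For $\xi\in\Xi$, let $(s_\xi,t_\xi)$ be a pair attaining the minimum in \eqref{delta}, and let $w_\xi$ be the solution of $L_\xi w=0$ with $w_\xi(t_\xi)=1$. On $I_\xi=[s_\xi,s_\xi+2\pi]$ the choice of this pair gives
\begin{equation}\label{norm}
\max_{I_\xi}|w_\xi|=1\quad\text{and}\quad|(1-\mu)w_\xi(s_\xi)|=\delta(\xi).
\end{equation}
On the short interval $J_\xi=[s_\xi,s_\xi+|\xi|^{-\nu}]$ we have $|(1-\mu)w_\xi|\leqslant e\,\delta(\xi)$, by \eqref{bounds}, \eqref{w} and \eqref{norm}. Lemma \ref{boot} shows that $(1-\mu)w_\xi$ is negligible on $J_\xi$. Therefore
\[
r_\xi(t)=\phi\big(|\xi|^\nu(t-s_\xi)\big)\,(1-\mu)w_\xi(t)
\]
is negligible on $I_\xi$, because the cutoff vanishes on $I_\xi\setminus J_\xi$ and its $k$-th derivative is $O(|\xi|^{k\nu})$.

Set $v_\xi=w_\xi-r_\xi$ on $I_\xi$. Near the right endpoint $v_\xi(t)=w_\xi(t)$, and near the left endpoint $v_\xi(t)=\mu w_\xi(t)=w_\xi(t+2\pi)$. Hence $v_\xi$ extends to a smooth $2\pi$-periodic function. By \eqref{norm}, $\|v_\xi\|_\infty\to1$ as $|\xi|\to\infty$, so
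\[
u=\sum_{\xi\in\Xi}v_\xi(t)e^{ix\cdot\xi}
\]
is a distribution and is not smooth. On the other hand, $L_\xi v_\xi=-L_\xi r_\xi$ is negligible on $I_\xi$, so $Lu$ is smooth. Thus $L$ is not globally hypoelliptic. \qed

\subsection{The condition is sufficient}

Let $u$ be a distribution such that $f=iLu$ is smooth. Put $v=\widehat{u}(\cdot,\xi)$ and $g=\widehat{f}(\cdot,\xi)$, and let $w$ be as in \eqref{w}. The equation $L_\xi v=g$ says that $(v/w)'=g/w$ in $\mathcal{D}'(\R)$, so $v$ is smooth. Integration over $[t-2\pi,t]$ gives
\[
(1-\mu)v(t)=\int_{t-2\pi}^{t}\frac{w(t)}{w(s)}\,g(s)\,ds,\quad\text{whence}\quad\delta(\xi)\|v\|_\infty\leqslant2\pi\|g\|_\infty.
\]
If $\delta(\xi)\geqslant|\xi|^{-M}$ for large $|\xi|$, it follows that $\|\widehat{u}(\cdot,\xi)\|_\infty$ decays rapidly. By Lemma \ref{boot}, $u$ is smooth. \qed

\subsection{Comparison with the constant coefficient operator}

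We say that a real function \emph{changes sign} if it takes both positive and negative values. The following quantity measures by how much it does so.

\begin{definition}
For a continuous function $h:\T^1\to\R$, we set
\[
\Lambda(h)=\max_{s\leqslant t\leqslant s+2\pi}\int_s^th(r)\,dr\quad\text{and}\quad\omega(h)=\min\{\Lambda(h),\Lambda(-h)\}.
\]
\end{definition}

\begin{lemma}\label{omega}
Let $h,k:\T^1\to\R$ be continuous, and let $h_0$ be the mean value of $h$.
\begin{itemize}
\item[i)] $\omega(h)\geqslant0$, with equality if and only if $h$ does not change sign.
\item[ii)] $\omega(ch)=|c|\,\omega(h)$ for $c\in\R$, and $|\omega(h)-\omega(k)|\leqslant\|h-k\|_{L^1(0,2\pi)}$.
\item[iii)] $\Lambda(h)=\omega(h)+\max\{0,2\pi h_0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\Lambda(h)\geqslant0$, with equality exactly when $h\leqslant0$. This gives i). Item ii) holds because $\Lambda(ch)=c\Lambda(h)$ for $c\geqslant0$, and because the integrals of $h$ and $k$ over any arc differ by at most $\|h-k\|_{L^1(0,2\pi)}$. Finally, passing to the complementary arc, $\int_s^th=2\pi h_0+\int_t^{s+2\pi}(-h)$. Hence $\Lambda(h)=2\pi h_0+\Lambda(-h)$, which gives iii).
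\end{proof}

From now on we abbreviate
\[
\omega_\xi=\omega\big(\Im\M(\cdot,\xi)\big)=\omega\big(\beta(\xi)a+\alpha(\xi)b\big).
\]

\begin{theorem}\label{general}
The operator $L$ is globally hypoelliptic if and only if $L_0$ is globally hypoelliptic and $\omega_\xi=O(\log|\xi|)$ as $|\xi|\to\infty$.
\end{theorem}

\begin{proof}
By \eqref{w} and \eqref{delta}, $\delta(\xi)=|1-\mu|\,e^{-\Lambda(\Im\M(\cdot,\xi))}$. Since $|\mu|=e^{2\pi\Im\M_0(\xi)}$, item iii) of Lemma \ref{omega} turns this into
\begin{equation}\label{factor}
\delta(\xi)=\delta_0(\xi)\,e^{-\omega_\xi},\quad\text{where}\quad\delta_0(\xi)=\frac{|1-\mu|}{\max\{1,|\mu|\}}.
\end{equation}
The operator $L_0$ has the same $\mu$ as $L$, and $\omega$ vanishes on constants. So $\delta_0(\xi)$ is the number \eqref{delta} attached to $L_0$.

Both factors in \eqref{factor} lie in $[0,2]$. Hence their product is bounded below by a power of $|\xi|$, for large $|\xi|$, if and only if each of them is. It remains to apply Theorem \ref{crit} to $L$ and to $L_0$.
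\end{proof}

Together with item i) of Lemma \ref{omega}, this contains Theorems 3.5 and 3.6 of \cite{AGKM}:

\begin{corollary}\label{necsuf}
Global hypoellipticity of $L$ implies that of $L_0$. The converse holds if $\Im\M(\cdot,\xi)$ changes sign for only finitely many $\xi$.
\end{corollary}

\begin{remark}\label{dioph}
As a function of $\M_0\in\mathbb{C}$, the number $\delta_0$ is continuous and $1$-periodic, vanishes only at the integers and there to first order, and tends to $1$ uniformly as $|\Im\M_0|\to\infty$. It is therefore comparable to $\min\{1,\operatorname{dist}(\M_0,\Z)\}$. So Theorem \ref{crit} also yields the usual Diophantine description: $L_0$ is globally hypoelliptic if and only if $\operatorname{dist}(\M_0(\xi),\Z)\geqslant|\xi|^{-M}$ for some $M$ and all large $|\xi|$.
\end{remark}

\section{Logarithmic growth}\label{seclog}

Following \cite{AGKM}, we say that a function on $\Z^N$ has \emph{super-logarithmic growth} when it is not $O(\log|\xi|)$ as $|\xi|\to\infty$. We can now prove the main theorem.

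\begin{theorem}[{\cite[Theorem 4.2]{AGKM}}]\label{main}
Let $L$ be given by \eqref{L}, with $p=\alpha+i\beta$.
\begin{itemize}
\item[i)] When $\alpha$ and $\beta$ are both $O(\log|\xi|)$, global hypoellipticity of $L$ is equivalent to that of $L_0$.
\item[ii)] When $\alpha=O(\log|\xi|)$ and $\beta$ has super-logarithmic growth, $L$ is globally hypoelliptic exactly when $L_0$ is and $a$ does not change sign.
\item[iii)] When $\beta=O(\log|\xi|)$ and $\alpha$ has super-logarithmic growth, $L$ is globally hypoelliptic exactly when $L_0$ is and $b$ does not change sign.
\end{itemize}
\end{theorem}

\begin{proof}
By item ii) of Lemma \ref{omega},
\[
\big|\,\omega_\xi-|\beta(\xi)|\,\omega(a)\,\big|\leqslant|\alpha(\xi)|\,\|b\|_{L^1(0,2\pi)}.
\]
Suppose that $\alpha=O(\log|\xi|)$. Then $\omega_\xi=O(\log|\xi|)$ if and only if either $\beta=O(\log|\xi|)$ or $\omega(a)=0$, and $\omega(a)=0$ means that $a$ does not change sign. Items i) and ii) now follow from Theorem \ref{general}. The expression $\beta a+\alpha b$ is unchanged when the pairs $(\beta,a)$ and $(\alpha,b)$ are interchanged, so the same argument gives iii).
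\end{proof}

\begin{remark}
The argument applies to any decomposition $\Im\M=\tilde a(t)\gamma(\xi)+\tilde b(t)\eta(\xi)$ into real factors with $\tilde a,\tilde b$ smooth and $\eta=O(\log|\xi|)$. This is the setting of \cite[Subsection 4.3]{AGKM}.
\end{remark}

\section{Super-logarithmic growth}\label{secsuper}

Theorem \ref{general} places no logarithmic restriction on $\alpha$ or $\beta$, so it also covers the case in which both are large. Each theorem of this section remains true when $(\beta,a)$ and $(\alpha,b)$ are interchanged.

\begin{theorem}[{\cite[Theorem 5.1]{AGKM}}]
Suppose that, along a sequence with $|\xi_n|\to\infty$, we have $|\beta(\xi_n)|/\log|\xi_n|\to\infty$ and $\alpha(\xi_n)/\beta(\xi_n)\to K\in\R$. If $a+Kb$ changes sign, then $L$ is not globally hypoelliptic.
\end{theorem}

\begin{proof}
By Lemma \ref{omega}, $\omega_{\xi_n}/|\beta(\xi_n)|\to\omega(a+Kb)>0$. Hence $\omega_\xi$ is not $O(\log|\xi|)$, and Theorem \ref{general} applies.
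\end{proof}

\subsection{Order of vanishing}

When $a+Kb$ has zeros but keeps its sign, the size of $\omega_\xi$ depends on the order of those zeros. We consider $K=0$.

\begin{theorem}[{\cite[Theorem 5.7]{AGKM}}]
Suppose that $\alpha=o(\beta)$ and that $|\beta(\xi)|\geqslant|\xi|^{-M}$ for some $M$ and all large $|\xi|$. Suppose also that $a$ does not change sign and has finitely many zeros, of finite orders $m_1,\dots,m_n$. If $|\alpha/\beta|^{1/m_j}|\alpha|=O(\log|\xi|)$ for every $j$, then $L$ is globally hypoelliptic.
\end{theorem}

\begin{proof}
Put $\varepsilon=\alpha(\xi)/\beta(\xi)$, which tends to $0$. Since $a_0\neq0$ and $\Im\M_0=\beta(a_0+\varepsilon b_0)$, Remark \ref{dioph} shows that $L_0$ is globally hypoelliptic.

As $\omega$ is even, we may assume $a\geqslant0$ when estimating $\omega_\xi$. The negative part of $a+\varepsilon b$ is at most $|\varepsilon|\|b\|_\infty$. It vanishes outside the set where $a<|\varepsilon|\|b\|_\infty$, and for small $\varepsilon$ this set has measure at most $C\sum_j|\varepsilon|^{1/m_j}$. Therefore
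\[
\omega_\xi\leqslant|\beta|\,\Lambda(-a-\varepsilon b)\leqslant C\|b\|_\infty|\alpha|\sum_j|\varepsilon|^{1/m_j}=O(\log|\xi|),
\]
and Theorem \ref{general} applies.
\end{proof}

\begin{example}
Take $a(t)=1-\cos t$, $b=-1$ and $p(\xi)=|\xi|^\kappa+i|\xi|^\sigma$, with $0<\kappa<\sigma$. Then $\Im\M_0(\xi)\to\infty$, so $L_0$ is globally hypoelliptic. For small $\varepsilon>0$, the function $a-\varepsilon$ has positive mean and is negative on a single arc. Thus $\omega(a-\varepsilon)$ is the integral of its negative part, which is comparable to $\varepsilon^{3/2}$. With $\varepsilon=|\xi|^{\kappa-\sigma}$, we find that $\omega_\xi$ is comparable to $|\xi|^{(3\kappa-\sigma)/2}$. Hence $L$ is globally hypoelliptic if and only if $\sigma\geqslant3\kappa$. The two examples in \cite[Subsection 5.1]{AGKM} have the exponents $(\kappa,\sigma)=(1/2,3/2)$ and $(1,2)$, and they agree with this threshold.
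\end{example}

\section{Homogeneous operators}\label{sechom}

Finally, let $p(\xi)=|\xi|^m\widetilde{p}(\xi/|\xi|)$ for $\xi\neq0$, where $\widetilde{p}$ is bounded on the unit sphere.

\begin{theorem}[{\cite[Theorem 6.1]{AGKM}}]
For $m\leqslant0$, global hypoellipticity of $L$ is equivalent to that of $L_0$. For $m>0$, $L$ is globally hypoelliptic exactly when $L_0$ is and none of the functions $\Im\M(\cdot,\xi)$, $\xi\neq0$, changes sign.
\end{theorem}

\begin{proof}
If $m\leqslant0$, then $p$ is bounded and item i) of Theorem \ref{main} applies. If $m>0$, then $\omega_{n\xi}=n^m\omega_\xi$ for $n\in\mathbb{N}$ and $\xi\neq0$. So $\omega_\xi=O(\log|\xi|)$ if and only if $\omega_\xi=0$ for all $\xi\neq0$. We conclude by Theorem \ref{general} and item i) of Lemma \ref{omega}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AGKM}
F. de \'Avila Silva, R. B. Gonzalez, A. Kirilov and C. de Medeira,
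\emph{Global hypoellipticity for a class of pseudo-differential operators on the torus},
J. Fourier Anal. Appl. \textbf{25} (2019), 1717--1758. Results are numbered as in the preprint arXiv:1612.02033.

\bibitem{AGK}
F. de \'Avila Silva, T. Gramchev and A. Kirilov,
\emph{Global hypoellipticity for first-order operators on closed smooth manifolds},
J. Anal. Math. \textbf{135} (2018), 527--573; arXiv:1507.08880.

\bibitem{BDG}
A. P. Bergamasco, P. L. Dattori da Silva and R. B. Gonzalez,
\emph{Existence and regularity of periodic solutions to certain first-order partial differential equations},
J. Fourier Anal. Appl. \textbf{23} (2017), 65--90.

\bibitem{CKW}
S. Coriasco, P. Kleinhenz and J. Wunsch,
\emph{Hypoellipticity on time-periodic space-times},
arXiv:2609.01774.

\bibitem{G}
R. B. Gonzalez,
\emph{Global solvability for a class of pseudodifferential operators on the torus}
(cited from memory).

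\bibitem{GW}
S. J. Greenfield and N. R. Wallach,
\emph{Global hypoellipticity and Liouville numbers},
Proc. Amer. Math. Soc. \textbf{31} (1972), 112--114.

\bibitem{H}
J. Hounie,
\emph{Globally hypoelliptic and globally solvable first order evolution equations},
Trans. Amer. Math. Soc. \textbf{252} (1979), 233--248.

\bibitem{MA}
C. de Medeira and F. de \'Avila Silva,
\emph{Global hypoellipticity for a class of overdetermined systems of pseudo-differential operators on the torus},
arXiv:2007.07712.

\end{thebibliography}

\end{document}
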